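\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lint}{\llbracket}
\newcommand{\rint}{\rrbracket}
\newcommand{\Tm}{T_{\rm mix}}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\gap}{gap}

\title[A short proof of cutoff for the ASEP]{A short proof of cutoff for the asymmetric simple exclusion process and the biased card shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labb\'e and Lacoin determined the mixing times of the biased card shuffling and of the Asymmetric Simple Exclusion Process (ASEP) on a segment, and showed that both chains have cutoff. We give a short self-contained proof of these results, for every bias and every density. It needs neither a hydrodynamic limit nor Tracy--Widom asymptotics. The upper bound comes from a comparison with particles following a receding wall, and the lower bound from an entropy estimate.
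\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Place $k$ particles on a segment of $N$ sites and let them jump to the right at rate $p>1/2$ and to the left at rate $q=1-p$, with at most one particle per site. This is the ASEP. It is a projection of the biased card shuffling, a noisy sorting procedure on $N$ cards. Benjamini, Berger, Hoffman and Mossel \cite{BBHM} proved that both chains mix in a time of order $N$. Labb\'e and Lacoin \cite{LL19} found the constants and thereby established cutoff: on the time scale $N$, the distance to equilibrium falls from $1$ to $0$ at a single instant.

The proof in \cite{LL19} first shows that the particle density converges to the entropy solution of a Burgers equation with boundary conditions. It then locates the extreme particles, which the density does not detect. The later proofs \cite{BN,Zhang} give finer information, but they rest on the exact solvability of the model.

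The purpose of this paper is to obtain the mixing times directly. There are two steps.
\begin{itemize}
\item We slow the particles down by placing in front of them a wall which recedes at rate $(p-q)(1-\rho)$. They can then travel in a stationary state of density close to $\rho$, and the last of them arrives at time about $(p-q)^{-1}\big(\frac{k}{\rho}+\frac{N-k}{1-\rho}\big)$. The end of the segment is represented by second class particles, whose effect is bounded using reversibility. Optimizing in $\rho$ gives the upper bound.
\item The entropy of the system is at most $N$, and this prevents neighboring sites from being negatively correlated on average. It follows that particles overtake an observer moving at speed $(p-q)(1-2\rho)$ at a rate of at most about $(p-q)\rho^2$. This gives the lower bound.
\end{itemize}
The first step covers all values of $k$ at once, so the result for the shuffle follows from a union bound. Both steps apply as they stand when $p=1$.

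\section{Model and results}

Throughout, $p\in(1/2,1]$ is fixed, $N\ge2$, and
\[
q=1-p,\qquad b=p-q,\qquad \lambda=p/q,\qquad \lint x,y\rint=[x,y]\cap\Z.
\]
When $p=1$ we set $\lambda^{0}=1$ and $\lambda^{-a}=0$ for $a>0$.

\subsection{Biased card shuffling}

To \emph{update the bond $x$} of a sequence of numbers is to toss a coin and to put the entries at $x$ and $x+1$ in nondecreasing order with probability $p$, and in nonincreasing order with probability $q$. The biased card shuffling is the Markov chain on the symmetric group $\cS_N$ in which each bond $x\in\lint1,N-1\rint$ is updated at the rings of its own Poisson clock of rate one. Its stationary law $\pi_N$ is proportional to $\lambda^{-\mathrm{inv}(\sigma)}$, where $\mathrm{inv}(\sigma)$ is the number of inversions of $\sigma$.

Let $d^N(t)$ be the total variation distance between $\pi_N$ and the law at time $t$, maximized over the initial state. It is nonincreasing in $t$. Set $\Tm^N(\gep)=\inf\{t\ge 0: d^N(t)<\gep\}$, and let $\gap_N$ be the smallest positive eigenvalue of minus the generator.

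\begin{theorem}[{\cite[Theorem 1]{LL19}}]\label{th:shuffle}
For all $p\in(1/2,1]$ and $\gep\in(0,1)$,
\[
\lim_{N\to\infty}\frac{\Tm^N(\gep)}{N}=\frac{2}{p-q}.
\]
For all $N$, the spectral gap $\gap_N$ equals
\[
\gamma_N:=(\sqrt p-\sqrt q)^2+4\sqrt{pq}\,\sin^2\Big(\frac{\pi}{2N}\Big)=1-2\sqrt{pq}\,\cos\Big(\frac{\pi}{N}\Big).
\]
\end{theorem}

\subsection{Asymmetric Simple Exclusion Process}

For $k\in\lint1,N-1\rint$, let $\Omega_{N,k}$ be the set of $\xi\in\{0,1\}^{\lint1,N\rint}$ with $k$ ones, which we call particles. The same updates define the ASEP on $\Omega_{N,k}$. We write $\cL$ for its generator and $\eta^\xi_t$ for its state at time $t$ when started from $\xi$. The stationary law $\pi_{N,k}$ is proportional to $\lambda^{-A(\xi)}$, where
\begin{equation}\label{eq:defA}
A(\xi)=\#\{(x,y):\ x<y,\ \xi(x)=1,\ \xi(y)=0\}.
\end{equation}
The quantities $d^{N,k}(t)$, $\Tm^{N,k}(\gep)$ and $\gap_{N,k}$ are defined as for the shuffle.

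\begin{theorem}[{\cite[Theorem 2]{LL19}}]\label{th:asep}
Let $p\in(1/2,1]$, $\alpha\in[0,1]$ and $\gep\in(0,1)$. For every sequence $k=k_N\in\lint1,N-1\rint$ with $k/N\to\alpha$,
\[
\lim_{N\to\infty}\frac{\Tm^{N,k}(\gep)}{N}=\frac{(\sqrt\alpha+\sqrt{1-\alpha})^2}{p-q}.
\]
For all $N$ and $k$ we have $\gap_{N,k}=\gamma_N$.
\end{theorem}

\subsection{Connections with earlier work}

Besides the original proof, the closest works are those of Bufetov and Nejjar \cite{BN}, on the ASEP with $\alpha\in(0,1)$, and of Zhang \cite{Zhang}, on the shuffle. Both identify the cutoff window and profile, which we do not. They combine Hecke algebra identities with fluctuation theorems for the ASEP on $\Z$: the Tracy--Widom theorem \cite{TW} in the first case, and shift invariance together with convergence to the KPZ fixed point in the second. We also do not treat the further result of \cite{LL19} on prescribed initial profiles, which is stated in terms of the Burgers equation.

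The tools below are known, and we prove each of them in the form needed.
\begin{itemize}
\item The coupling of height functions is classical, see \cite{Wil,BBHM}. Section \ref{sec:gap} is the argument of \cite{LL19}, based on G\"artner's discrete Hopf--Cole transform \cite{Gar}. The gap was also computed in \cite{LP}.
\item The stationary system behind a receding wall is a Jackson network \cite{Jac}. Labb\'e and Lacoin use this system in \cite{LL20}, as a complement to the hydrodynamic limit, to control the extreme particles. A related comparison appears in \cite{LL19}, and comparisons with stationary systems already appear in Rost's work \cite{Rost}.
\item Erasing one species and comparing the remaining word with the blocking measure is an idea from \cite{BBHM}, where it serves to prove the $O(N)$ bound.
\item Lemmas \ref{lem:entropy} and \ref{lem:block} are a one-sided version of the one-block estimate of Guo, Papanicolaou and Varadhan \cite{GPV}, see also \cite{KL}.
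\end{itemize}
The contribution of this paper is the way these tools are combined. The wall is applied to all $k$ particles and is allowed to run past the end of the segment, where it releases second class particles. This alone yields the sharp upper bound. For the lower bound, one inequality along one straight line replaces the hydrodynamic limit.

\subsection{Organization of the paper}

Section \ref{sec:prelim} sets up the coupling and identifies the spectral gap. In Section \ref{sec:mixing} we state two estimates on the number of inversions and deduce both theorems. These estimates are proved in Sections \ref{sec:wall} and \ref{sec:entropy}, which are independent of each other.

\section{Technical preliminaries}\label{sec:prelim}

\subsection{Height function and monotone coupling}

Let $\wedge=\ind_{\lint1,k\rint}$ and $\vee=\ind_{\lint N-k+1,N\rint}$. We extend each element of $\Omega_{N,k}$ to $\Z$ by zeros on the left and ones on the right. Then $\Omega_{N,k}$ is contained in the set $\Xi$ of sequences obtained from $\vee$ by permuting finitely many coordinates. For $\xi\in\Xi$ and $x\in\Z$, set
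\[
h_\xi(x)=\#\{y\le x:\xi(y)=1\},\qquad
\bar h_\xi(x)=\#\{y>x:\xi(y)=0\}=h_\xi(x)-x+N-k.
\]
In particular $h_\xi-h_\vee=\min(h_\xi,\bar h_\xi)\ge0$. We write $\xi\preceq\xi'$ if $h_\xi\le h_{\xi'}$. Thus $\vee$ is the smallest element of $\Xi$, and $\wedge$ is the largest element of $\Omega_{N,k}$.

An update of the bond $x$ changes the height function $h$ only at $x$. Depending on the coin, the new value is
\begin{equation}\label{eq:rule}
\max\big(h(x-1),\,h(x+1)-1\big)\qquad\text{or}\qquad\min\big(h(x-1)+1,\,h(x+1)\big).
\end{equation}
We attach clocks and coins to all bonds of $\Z$, and use the same ones for all processes. The chains on the segment use only the bonds in $\lint1,N-1\rint$. Both expressions in \eqref{eq:rule} are nondecreasing in $h$, so the order is preserved. Hence all trajectories of the ASEP agree at time $t$ if $\eta^\wedge_t=\eta^\vee_t$.

Updates commute with nondecreasing relabelings of the entries. Therefore the map $\sigma\mapsto\ind_{\{\sigma(\cdot)>N-k\}}$ sends the shuffle to the ASEP with $k$ particles. These $N-1$ projections determine $\sigma$. With $D^{N,k}(t):=\P(\eta^\wedge_t\ne\eta^\vee_t)$, the coupling inequality gives
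\begin{equation}\label{eq:coupling}
d^{N,k}(t)\le D^{N,k}(t),\qquad\qquad d^{N,k}(t)\le d^N(t)\le\sum_{j=1}^{N-1}D^{N,j}(t).
\end{equation}

\subsection{Inversions}

Definition \eqref{eq:defA} makes sense on $\Xi$, and
\begin{equation}\label{eq:area}
A(\xi)=\sum_{x\in\Z}\big(h_\xi(x)-h_\vee(x)\big),\qquad\qquad A(\xi)\ge h_\xi(x)\,\bar h_\xi(x)\quad\text{for all }x.
\end{equation}
The identity holds because both sides vanish at $\vee$ and grow by one when $01$ is replaced by $10$. It shows that $A$ is increasing. Applying the inequality at the leftmost one, and just before the rightmost zero, we get
\begin{equation}\label{eq:extreme}
A(\xi)\le m\quad\Longrightarrow\quad \xi(x)=0\ \text{ for }x<N-k+1-m,\qquad \xi(x)=1\ \text{ for }x>N-k+m.
\end{equation}

For $m\ge0$, let $\kappa(m)$ be the sum of $\lambda^{-A(\xi)}$ over all $\xi\in\Xi$ with $A(\xi)>m$. An element $\xi$ is determined by the numbers of zeros to the right of each of its ones, and these numbers form a partition of the integer $A(\xi)$. Euler's generating function for partitions gives
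\begin{equation}\label{eq:kappa}
\kappa(m)\le\lambda^{-m/2}\prod_{j\ge1}\big(1-\lambda^{-j/2}\big)^{-1}\quad\text{if }p<1,\qquad\qquad\kappa(m)=0\quad\text{if }p=1.
\end{equation}

\begin{lemma}\label{lem:blocking}
We have $\pi_{N,k}(A>m)\le\kappa(m)$. If $\zeta$ is obtained from $\vee$ by updating a fixed finite sequence of bonds of $\Z$ with independent coins, then $\P(A(\zeta)>m)\le\kappa(m)$.
\end{lemma}

\begin{proof}
Since $A(\vee)=0$, the measure $\lambda^{-A}$ on $\Xi$ is pointwise larger than both $\pi_{N,k}$ and the Dirac mass at $\vee$. Two sequences that differ by replacing $01$ with $10$ have weights in the ratio $p:q$, so every update preserves this measure. Hence $\P(\zeta=\xi)\le\lambda^{-A(\xi)}$ for all $\xi$.
\end{proof}

\subsection{Contraction and spectral gap}\label{sec:gap}

\begin{lemma}\label{lem:squeeze}
Let $p<1$. Then $\gamma_N$ is an eigenvalue of $-\cL$, and for all $s,t,m\ge0$,
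\begin{equation}\label{eq:squeeze}
D^{N,k}(t+s)\le\P\big(A(\eta^\wedge_t)>m\big)+\frac{N^2\lambda^m}{\lambda-1}\,e^{-\gamma_Ns}.
\end{equation}
\end{lemma}

\begin{proof}
Set $Z_x(\xi)=\lambda^{(h_\xi(x)+\bar h_\xi(x))/2}$, so that $Z_x\ge1$ and $Z_x/Z_{x-1}=\lambda^{\xi(x)-1/2}$. Recall that $\sqrt{pq}\,(\lambda^{1/2}+\lambda^{-1/2})=1$. If $\xi(x)=\xi(x+1)$, an update at $x$ does nothing and $Z_x=\sqrt{pq}\,(Z_{x-1}+Z_{x+1})$. Otherwise $Z_{x-1}=Z_{x+1}$, and the mean of $Z_x$ after the update is $(p\lambda^{-1/2}+q\lambda^{1/2})Z_{x-1}=2\sqrt{pq}\,Z_{x-1}$. In both cases,
\[
\cL Z_x=\sqrt{pq}\,(Z_{x-1}+Z_{x+1})-Z_x,\qquad x\in\lint1,N-1\rint.
\]
As $Z_0$ and $Z_N$ are constant on $\Omega_{N,k}$, the function $f=\sum_{x=1}^{N-1}\sin(\pi x/N)Z_x$ satisfies $\cL f=-\gamma_Nf+\text{constant}$.

Let $\xi'\preceq\xi$ be distinct elements of $\Omega_{N,k}$. At a site $x$ where their heights differ, $Z_x(\xi)\ge\lambda Z_x(\xi')$. At such a site $h_\xi(x)$ and $\bar h_\xi(x)$ are both at least $1$, so their average is at most their product, and $Z_x(\xi)\le\lambda^{A(\xi)}$ by \eqref{eq:area}. Since $\sin(\pi x/N)\ge1/N$, we obtain
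\[
\frac{\lambda-1}{N}\le f(\xi)-f(\xi')\le N\lambda^{A(\xi)}.
\]
In particular $f$ is not constant, so $\gamma_N$ is an eigenvalue of $-\cL$. By monotonicity and Markov's inequality,
\[
\P\big(\eta^\xi_s\ne\eta^{\xi'}_s\big)\le\frac{N}{\lambda-1}\,\E\big[f(\eta^\xi_s)-f(\eta^{\xi'}_s)\big]
=\frac{N\,(f(\xi)-f(\xi'))}{\lambda-1}\,e^{-\gamma_Ns}\le\frac{N^2\lambda^{A(\xi)}}{\lambda-1}\,e^{-\gamma_Ns}.
\]
The Markov property at time $t$ now gives \eqref{eq:squeeze}.
\end{proof}

\begin{proof}[Proof of the spectral gap formulas]
Let $p<1$. By Lemma \ref{lem:squeeze} and projection, $\gamma_N$ is an eigenvalue for both chains. By \eqref{eq:coupling}, and \eqref{eq:squeeze} with $t=0$ and $m=N^2$, the distance to equilibrium $d(s)$ of either chain is $O(e^{-\gamma_Ns})$ as $s\to\infty$. An eigenfunction with eigenvalue $\beta>0$ has mean zero at equilibrium, which gives $e^{-\beta s}\le2d(s)$. Hence $\beta\ge\gamma_N$.

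If $p=1$, every jump removes an inversion and both generators are triangular. The eigenvalues are then the total jump rates, that is, the numbers of descents of the states. The smallest positive one is $1=\gamma_N$.
\end{proof}

\section{Getting the mixing times from the number of inversions}\label{sec:mixing}

The following two propositions determine when $A(\eta^\wedge_t)$ becomes small.

\begin{proposition}\label{prop:upper}
Fix $\rho\in(0,1)$ and $\delta>0$. There is a constant $C=C(p,\rho,\delta)$ such that, for all $N$, all $k\in\lint1,N-1\rint$ and all $m\in[0,\sqrt N]$,
\[
\P\big(A(\eta^\wedge_t)>m\big)\le\frac{C}{N^2}+\kappa(m),
\qquad\text{where}\quad t=\frac1b\Big(\frac k\rho+\frac{N-k}{1-\rho}\Big)+\delta N.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Fix $\delta\in(0,1)$, and suppose that $1\le k\le N/2$ and $k/N\to\alpha$. Then
\[
A(\eta^\wedge_T)\to\infty\ \text{ in probability},
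\qquad\text{where}\quad T=\frac{1-\delta}{b}\big(\sqrt k+\sqrt{N-k}\big)^2.
\]
\end{proposition}

\subsection{The ASEP: proof of Theorem \ref{th:asep}}

Let $t$ be as in Proposition \ref{prop:upper}. We claim that
\begin{equation}\label{eq:uniform}
D^{N,k}(t+\delta N)=O(N^{-2})\qquad\text{uniformly in }k.
\end{equation}
If $p<1$, use \eqref{eq:squeeze} with $m=\sqrt N$ and $s=\delta N$, together with \eqref{eq:kappa} and $\gamma_N\ge(\sqrt p-\sqrt q)^2>0$. If $p=1$, take $m=0$ and note that $A(\eta^\wedge_t)=0$ forces $\eta^\wedge_t=\eta^\vee_t=\vee$. This proves the claim. Since $\delta$ and $\rho$ are arbitrary, \eqref{eq:coupling} gives
\[
\limsup_{N\to\infty}\frac{\Tm^{N,k}(\gep)}{N}\le\frac1b\inf_{\rho\in(0,1)}\Big(\frac\alpha\rho+\frac{1-\alpha}{1-\rho}\Big)=\frac{(\sqrt\alpha+\sqrt{1-\alpha})^2}{b}.
\]

For the lower bound we may assume $k\le N/2$, because $\xi\mapsto1-\xi(N+1-\cdot)$ maps the ASEP with $k$ particles to the ASEP with $N-k$ particles. By Lemma \ref{lem:blocking},
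\[
d^{N,k}(T)\ge\P\big(A(\eta^\wedge_T)>m\big)-\kappa(m).
\]
Letting $N\to\infty$ and then $m\to\infty$, we get $d^{N,k}(T)\to1$ from Proposition \ref{prop:lower}. So $\Tm^{N,k}(\gep)\ge T$ for large $N$, and it remains to let $\delta\to0$.\qed

\subsection{The card shuffling: proof of Theorem \ref{th:shuffle}}

For $\rho=1/2$, the time in Proposition \ref{prop:upper} is $2N/b+\delta N$, whatever the value of $k$. Summing \eqref{eq:uniform} over $k$ and using \eqref{eq:coupling}, we find $d^N(2N/b+2\delta N)=O(1/N)$. The matching lower bound follows from $d^N\ge d^{N,\lfloor N/2\rfloor}$ and Theorem \ref{th:asep}.\qed

\section{Following a receding wall: proof of Proposition \ref{prop:upper}}\label{sec:wall}

In this section, implicit constants depend only on $p$, $\rho$ and $\delta$.

\subsection{The auxiliary process}

Set
\[
v=b(1-\rho),\qquad\qquad\mu_i=1-\rho+\rho\lambda^{-i}\quad(i\ge0).
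\]
Then $\mu_0=1$, $0<\mu_i\le\mu_1<1$ for $i\ge1$, and
\begin{equation}\label{eq:traffic}
p\mu_i-q\mu_{i-1}=v\qquad(i\ge1).
\end{equation}
The \emph{wall} $(W_s)_{s\ge0}$ starts from $W_0=k$ and jumps by $+1$ at rate $v$, independently of the clocks and coins. We consider a process $\omega_s\in\{0,1,2\}^\Z$ which evolves by the usual updates, except that \emph{a ring of the bond $x$ at time $s$ is ignored if $x\ge W_s$}.

There are $k$ twos, at positions $y_1(s)<\dots<y_k(s)\le W_s$. We put $y_{k+1}=W+1$ and define the spacings $g_i=y_{i+1}-y_i-1$ for $i\in\lint1,k\rint$. At time $0$ the spacings are independent, of each other and of everything else, with
\begin{equation}\label{eq:geom}
\P(g_i=j)=(1-\mu_i)\mu_i^j\qquad(j\ge0).
\end{equation}
This determines the initial positions of the twos. The sites $x>N$ initially carry ones, and all the remaining sites carry zeros.

Almost surely, some bond to the left of $y_1(0)$ does not ring before time $t$. Only zeros lie to its left, so $\omega_t$ results from finitely many updates and is well defined.

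We look at $\omega$ in three ways: we merge the ones with the twos, we keep only the twos, and we erase the twos.

\subsection{Merging the ones with the twos}

Let $\tilde\eta_s=\min(\omega_s,1)$, which is an element of $\Xi$.

\begin{lemma}\label{lem:domination}
For all $s\ge0$ we have $\eta^\wedge_s\preceq\tilde\eta_s$.
\end{lemma}

\begin{proof}
This holds at time $0$, since $y_i(0)\le i$ for all $i\le k$. Let $h$ and $\tilde h$ be the two height functions, and consider a ring at the bond $x$ at time $s$. It can change them only at $x$.
\begin{itemize}
\item If $x\notin\lint1,N-1\rint$, then $h(x)=h_\vee(x)\le\tilde h(x)$.
\item If $x\in\lint1,N-1\rint$ and $x\ge W_s$, then all the twos are in $(-\infty,x]$, so $h(x)\le k\le\tilde h(x)$.
\item If $x\in\lint1,N-1\rint$ and $x<W_s$, then the same monotone rule \eqref{eq:rule} is applied to $h$ and $\tilde h$.\qedhere
\end{itemize}
\end{proof}

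\subsection{Keeping only the twos}

\begin{lemma}\label{lem:jackson}
For $t$ as in Proposition \ref{prop:upper}, we have $\P\big(y_1(t)\le N-k+\sqrt N\big)=O(N^{-2})$.
\end{lemma}

\begin{proof}
The twos do not distinguish ones from zeros. With the convention $g_0=\infty$, the $i$-th of them jumps to the right at rate $p$ if $g_i>0$, and to the left at rate $q$ if $g_{i-1}>0$. The wall increases $g_k$ at rate $v$. Thus $g=(g_1,\dots,g_k)$ is a Markov chain with bounded rates.

We check that the product law \eqref{eq:geom} is stationary. Let $I_i=\ind_{\{g_i>0\}}/\mu_i$, so that $I_0=1$. After division by the probability of $g$, the flows into and out of the state $g$ are respectively
\[
\sum_{i=1}^k\big(p\mu_iI_{i-1}+q\mu_{i-1}I_i\big)+vI_k
\qquad\text{and}\qquad
\sum_{i=1}^k\big(p\mu_iI_i+q\mu_{i-1}I_{i-1}\big)+v.
\]
By \eqref{eq:traffic}, their difference is $v\sum_{i=1}^k(I_{i-1}-I_i)+v(I_k-1)=0$.

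Now write
\[
y_1(t)=1+(W_t-k)-\sum_{i=1}^kg_i(t).
\]
The variable $W_t-k$ is Poisson with mean $vt=O(N)$. By stationarity the $g_i(t)$ are independent, with uniformly bounded fourth moments and with means $\mu_i/(1-\mu_i)=(1-\rho)/\rho+O(\lambda^{-i})$. Therefore
\[
\E[y_1(t)]=vt-k\,\frac{1-\rho}{\rho}+O(1)=N-k+v\delta N+O(1),
\]
and the fourth central moment of $y_1(t)$ is $O(N^2)$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Erasing the twos}

Let $\zeta_s\in\Xi$ be the word obtained from $\omega_s$ by erasing the twos and shifting the remaining letters to the left. Precisely, the letter at a site $x$ with $\omega_s(x)\ne2$ receives the index $x-\#\{i\le k:y_i(s)<x\}$. Note that $\zeta_0=\vee$.

\begin{lemma}\label{lem:word}
We have $\P(A(\zeta_t)>m)\le\kappa(m)$.
\end{lemma}

\begin{proof}
An update of a bond touching a two leaves $\zeta$ unchanged. An update of any other bond $x$ leaves the twos in place, and acts on $\zeta$ as an update of the bond $x-\#\{i\le k:y_i<x\}$.

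Give each ring two independent coins, and use the first if the bond touches a two and the second otherwise. This does not change the law of $\omega$. Condition on $\omega_0$, the wall, the clocks and the first coins. These determine the trajectories of the twos. So $\zeta_t$ is obtained from $\vee$ by updating a fixed finite sequence of bonds with the second coins, and Lemma \ref{lem:blocking} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemmas \ref{lem:jackson} and \ref{lem:word}, outside an event of probability at most $CN^{-2}+\kappa(m)$ we have
\[
y_1(t)>N-k+m\qquad\text{and}\qquad A(\zeta_t)\le m.
\]
In that case \eqref{eq:extreme} shows that every zero of $\zeta_t$ has index less than $y_1(t)$. Hence $\zeta_t$ and $\tilde\eta_t$ both equal $1$ on $[y_1(t),\infty)$. To the left of $y_1(t)$ they both agree with $\omega_t$. Thus $\tilde\eta_t=\zeta_t$, and Lemma \ref{lem:domination} gives $A(\eta^\wedge_t)\le A(\zeta_t)\le m$.
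\end{proof}

\section{Bounding the current by entropy: proof of Proposition \ref{prop:lower}}\label{sec:entropy}

We write $\eta_t=\eta^\wedge_t$ and denote its law by $P_t$. Implicit constants depend only on $p$. Note that $T\le2N/b$.

\subsection{The case $\alpha=0$}

Let $X_t$ be the position of the particle in the ASEP with $k=1$ started from site $1$. By \eqref{eq:rule}, the height function of this process stays below that of $\eta_t$ on $\lint0,N\rint$. So the leftmost particle of $\eta_t$ is never to the right of $X_t$, and \eqref{eq:extreme} gives $A(\eta_T)\ge N-k+1-X_T$.

Let $S$ be the walk on $\Z$, started from $0$, which performs all the jumps attempted by $X$. Then $X_T\le1+S_T-\inf_{s\ge0}S_s$. The infimum is finite because $S$ has drift $b>0$. Since $bT/N\to1-\delta$, the law of large numbers gives $X_T\le(1-\delta/2)N$ with probability tending to one. As $k=o(N)$, this proves the proposition when $\alpha=0$.

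\subsection{Neighboring sites are not negatively correlated on average}

Let $\xi^x$ be the configuration $\xi$ with the entries at $x$ and $x+1$ exchanged. Let $\Delta_x(t)$ be the total variation distance between the laws of $\eta_t$ and $(\eta_t)^x$.

\begin{lemma}\label{lem:entropy}
We have $\displaystyle\int_0^T\sum_{x=1}^{N-1}\Delta_x(t)^2\dd t\le2(N+T)$.
\end{lemma}

\begin{proof}
Every state can be reached from $\wedge$, even if $p=1$, so $P_t>0$ for $t>0$. The entropy $H(t)=-\sum_\xi P_t(\xi)\log P_t(\xi)$ is continuous and takes its values in $[0,N]$. Let $r_x(\xi)$ be $p$, $q$ or $0$ according as $(\xi(x),\xi(x+1))$ is $(1,0)$, $(0,1)$ or constant. For $t>0$,
\[
H'(t)=\sum_{x,\xi}r_x(\xi)P_t(\xi)\log\frac{P_t(\xi)}{P_t(\xi^x)}.
\]
The bound $\log z\le z-1$ at $z=\sqrt{w/u}$ gives $u\log(u/w)\ge(\sqrt u-\sqrt w)^2+u-w$. Moreover $r_x(\xi)+r_x(\xi^x)=1$ when $\xi^x\ne\xi$, and $r_x(\xi)-r_x(\xi^x)=b\,(\xi(x)-\xi(x+1))$. Hence
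\[
H'(t)\ge\frac12\sum_{x,\xi}\Big(\sqrt{P_t(\xi)}-\sqrt{P_t(\xi^x)}\Big)^2+b\,\E\big[\eta_t(1)-\eta_t(N)\big]
\ge\frac12\sum_x\Delta_x(t)^2-1,
\]
where the last step is the Cauchy--Schwarz inequality. Integrate over $[0,T]$.
\end{proof}

For $\rho\in[0,1]$, set $\chi_x=\xi(x)-\rho$ and
\[
R(\xi)=\max_J\Big(-\sum_{x\in J}\chi_x\chi_{x+1}\Big)\ge0,
\]
where $J$ ranges over the subintervals of $\lint1,N-1\rint$, including the empty one.

\begin{lemma}\label{lem:block}
Uniformly in $k$ and $\rho$, we have $\displaystyle\E\int_0^TR(\eta_t)\dd t=O(N^{19/10})$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil N^{1/5}\rceil$. Cut $\lint1,N-1\rint$ into blocks $B$ of $\ell$ consecutive bonds, leaving fewer than $\ell$ bonds at the right end. Let $Y_B=\sum_{x\in B}\chi_x\chi_{x+1}$, and let $Y_B^-\in[0,\ell]$ be its negative part. Any interval $J$ consists of whole blocks and at most $2\ell$ other bonds, so $R\le2\ell+\sum_BY_B^-$.

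Fix $B$ and $t$. Let $\eta'$ be obtained from $\eta_t$ by applying an independent uniform permutation to the $\ell+1$ sites touched by $B$. By bubble sort, any such permutation is a product of adjacent transpositions in which each bond is used at most $\ell$ times. By the triangle inequality, the laws of $\eta_t$ and $\eta'$ are at total variation distance at most $\ell\sum_{x\in B}\Delta_x(t)$.

Now condition on $\eta_t$, and let $\bar\chi$ be the average of $\chi$ over these $\ell+1$ sites. For $x,y\in B$ with $|x-y|\ge2$, the values of $\chi_x,\chi_{x+1},\chi_y,\chi_{y+1}$ in $\eta'$ form a sample without replacement. Its law is within $6/\ell$ of that of a sample with replacement. Consequently $(\chi_x\chi_{x+1}-\bar\chi^2)(\chi_y\chi_{y+1}-\bar\chi^2)$ has mean $O(1/\ell)$. There are at most $3\ell$ other pairs $(x,y)$, so $\E[(Y_B(\eta')-\ell\bar\chi^2)^2]=O(\ell)$. Since $\bar\chi^2\ge0$, it follows that $\E[Y_B^-(\eta')]=O(\sqrt\ell)$.

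Combining these bounds and summing over the blocks,
\[
\E[R(\eta_t)]\le2\ell+O\big(N/\sqrt\ell\,\big)+\ell^2\sum_x\Delta_x(t).
\]
By Lemma \ref{lem:entropy} and the Cauchy--Schwarz inequality, $\int_0^T\sum_x\Delta_x(t)\dd t=O(N^{3/2})$. The result follows by integration.
\end{proof}

\subsection{The case $\alpha>0$}

Choose
\[
\rho=\frac{\sqrt k}{\sqrt k+\sqrt{N-k}}\le\frac12,\qquad c=b(1-2\rho),\qquad z_t=k+ct,\qquad M=\delta k.
\]
By the definition of $T$,
\begin{equation}\label{eq:choice}
b\rho^2T=(1-\delta)k,\qquad\qquad z_T=k+(1-\delta)(N-2k)\le N-k.
\end{equation}
We integrate the height function over a window which moves at speed $c$:
\[
F(t,\xi)=\int_{z_t-M}^{z_t}h_\xi(\lfloor y\rfloor)\dd y.
\]
For large $N$ and $t\le T$, the window is contained in $[1,N-1]$. Let $J_t=(z_t-M,z_t]\cap\Z$.

For almost every $t$ we have $\partial_tF=c\sum_{x\in J_t}\xi(x)$. The generator maps the function $\xi\mapsto h_\xi(x)$ to $q\xi(x+1)-p\xi(x)+b\,\xi(x)\xi(x+1)$. Expanding both sides shows that
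\[
c\,\xi(x)+q\xi(x+1)-p\xi(x)+b\,\xi(x)\xi(x+1)
=b\big(\chi_x\chi_{x+1}-\rho^2\big)+(q+b\rho)\big(\xi(x+1)-\xi(x)\big).
\]
We sum this over $x\in J_t$. The last term telescopes and the ends of the window contribute $O(1)$, so
\[
(\partial_t+\cL)F(t,\xi)=b\sum_{x\in J_t}\big(\chi_x\chi_{x+1}-\rho^2\big)+O(1)\ge-b\rho^2M-R(\xi)-O(1).
\]
Moreover $F(0,\wedge)\ge M(k-M/2-1)$. Dynkin's formula and \eqref{eq:choice} then give
\[
F(T,\eta_T)\ge\frac{M\delta k}{2}-\int_0^TR(\eta_t)\dd t+\mathcal M_T-O(N),
\]
where $\mathcal M$ is a martingale started from $0$. Each jump changes $F$ by at most $1$ and the total jump rate is at most $N$, so $\E[\mathcal M_T^2]\le NT=O(N^2)$. By this bound and Lemma \ref{lem:block}, the last three terms are $o(N^2)$ in probability.

The first term is of order $N^2$ because $\alpha>0$. Hence $F(T,\eta_T)\ge M\delta k/4$ with probability tending to one. Finally, height functions are nondecreasing, $z_T\le N-k$ and $h_\vee(N-k)=0$. So on this event \eqref{eq:area} yields
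\[
A(\eta_T)\ge h_{\eta_T}(N-k)\ge\frac{F(T,\eta_T)}{M}\ge\frac{\delta k}{4},
\]
which tends to infinity. This completes the proof of Proposition \ref{prop:lower}.\qed

\end{document}
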